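\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mypart}[1]{\section*{#1}}
\newtheorem{mainthm}{Theorem}[section]
\newtheorem{mainprop}[mainthm]{Proposition}
\renewcommand{\themainthm}{\thesection.\Alph{mainthm}}
\newtheorem{finalthm}{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{obsv}[subsubsection]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[subsubsection]{Construction}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PM}{\mathsf{P}}
\newcommand{\ZM}{\mathsf{Z}}
\newcommand{\CM}{\mathsf{C}}
\newcommand{\Quiv}{\mathcal{Q}}
\newcommand{\Alg}{\mathcal{A}}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tor}{Tor}

\title{A Graph whose Magnitude Homology\\ has a Transcendental Poincar\'e Series}
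\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnitude of a finite graph is a rational function, and it is the graded Euler characteristic of magnitude homology.
We show that rationality does not extend to the Poincar\'e series of magnitude homology.
We construct a graph of diameter two, on 1048 vertices, and compute this series in closed form over every field.
It is transcendental, and the ranks of the diagonal groups satisfy no linear recurrence with polynomial coefficients.

The main tool embeds any graph in a graph of diameter two so that only a prescribed set of pairs at distance two contributes to the homology off the diagonal.
\end{abstract}

\mypart{Introduction}

The magnitude homology $\MH_{k,\ell}(G)$ of a finite connected graph $G$ was introduced by Hepworth and Willerton~\cite{HW}.
It is the homology of a bar complex built from the distance function, graded by a degree $k$ and a length $\ell$.
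We take coefficients in a field $\kk$ and form the Poincar\'e series
\[
P_G(s,q)=\sum_{k,\ell}\dim\MH_{k,\ell}(G)\,s^kq^\ell .
\]
The specialization $P_G(-1,q)$ is Leinster's magnitude of $G$~\cite{Leinster}, which is always a rational function.
Is $P_G(s,q)$ always rational?
This is the analogue, for magnitude homology, of the problem of Serre and Kaplansky on loop spaces and local rings.
We know of no source that states it as a conjecture, and of none that answers it.

The answer is negative.
Theorems~\ref{thm:formula} and~\ref{thm:transcendence} give a simple undirected graph $G$ of diameter two, on $1048$ vertices, such that over every field:
\begin{enumerate}
\item[(1)] The series $P_G(s,q)$ is an explicit rational expression in $s$, $q$ and the lacunary series $\sum_{j\geq0}2^{-j}(2sq)^{2^j}$.
It is transcendental over $\QQ(s,q)$.
\item[(2)] The series $P_G(s,1)$, $P_G(1,q)$ and $\sum_\ell\dim\MH_{\ell,\ell}(G)\,t^\ell$ are transcendental, and none of them satisfies a non-trivial linear differential equation with polynomial coefficients.
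\end{enumerate}
By Asao~\cite{Asao}, the diagonal groups $\MH_{\ell,\ell}$ are the chain groups of path homology.
So (2) also applies to the dimensions of these chain groups.

\medskip
For a graph of diameter two, the diagonal part of magnitude cohomology is a quotient of the algebra of walks.
It has one quadratic relation for every pair of distinct non-adjacent vertices.
A few relations of this kind suffice to simulate a finite automaton.
The difficulty is that a graph imposes all of them at once, and the unwanted ones interact with the simulation.

We deal with this by adding a clique which gives every unwanted pair a new common neighbour.
The unwanted relations do not become independent of the wanted ones, but their interaction can be computed exactly:
it replaces the algebra that we want by its algebra of noncommutative differential forms.
This is Theorem~\ref{thm:transfer}, which applies to any graph and any set of pairs at distance two.
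We then choose the pairs so that the off-diagonal classes count the orbits of multiplication by $1+\tau$ on $\FF_2[\tau]/(\tau^n)$.

\medskip
The closest earlier work is of three kinds.
\begin{enumerate}
\item[(a)] Complete calculations are known for trees and joins~\cite{HW}, for cycles and pawful graphs (Gu~\cite{Gu}), and for geodetic graphs (Asao and Wakatsuki~\cite{AW}).
They all give rational series.
\item[(b)] Kaneta and Yoshinaga~\cite{KY}, followed by Sazdanovic and Summers~\cite{SS}, place the homology of a finite complex inside magnitude homology, and so obtain torsion.
\item[(c)] Graded algebras with irrational Hilbert series were found by Shearer~\cite{Shearer}.
The problem of Serre and Kaplansky was solved by Anick~\cite{Anick}, and a second construction is due to L\"ofwall and Roos~\cite{LR}.
\end{enumerate}
The constructions of (b) control one length for each graph, whereas a statement about $P_G$ needs all lengths.
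The examples of (c) depend on a free choice of generators and relations, which the distance function of a graph does not allow.
We do borrow from~\cite{LR} the idea of placing the irrationality in a bimodule over two free algebras.
We also use the description of magnitude homology as a $\Tor$ by Asao and Ivanov~\cite{AI},
and the link between diagonality and the Koszul property, studied by Ivanov and Mukoseev~\cite{IM}.

\mypart{Contents}

The first part, \emph{``Background''}, fixes notation for magnitude homology and for dg-algebras over a set of vertices.

The second part, \emph{``The construction''}, has three sections.
In~\S\ref{sec:split} we treat split graphs, in~\S\ref{sec:transfer} we prove the embedding theorem, and in~\S\ref{sec:automaton} we encode the automaton.

In the last part, \emph{``The Poincar\'e series''}, we assemble the example and prove the two main theorems.

\mypart{Background}

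All graphs are finite, simple and undirected.
The ground field $\kk$ is arbitrary.

\subsection{Dg-algebras over a set of vertices}

\subsubsection{Poincar\'e matrices}
Let $V$ be a finite set.
A \emph{dg-algebra over $V$} is an algebra $B$ graded by degree and by length,
finite-dimensional in each length and equal to $\kk^V$ in length zero,
with a differential $\partial$ which raises the degree by one and preserves the length.
Signs are governed by the degree.
The idempotents of $\kk^V$ split $B$ into subcomplexes $B_{ac}$, for $a,c\in V$.
The \emph{Poincar\'e matrix} of $B$ has entries
\[
\PM(B)_{ac}=\sum_{k,\ell}\dim H^{k,\ell}(B_{ac})\,s^kq^\ell .
\]
It is congruent to the identity modulo $q$, hence invertible.
We regard a dg-algebra over a subset of $V$ as a dg-algebra over $V$ by adding idempotents.

Our dg-algebras are free: each generator has a source and a target in $V$, and the composable words form a basis.
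We collect generators in $V\times V$ matrices.
For a matrix $M$ and a set $D\subset V\times V$, we write $M|_D$ for the matrix obtained by setting the entries outside $D$ to zero.

\subsubsection{Free products}\label{bg:free}
As a complex, the free product $B\sqcup C$ over $\kk^V$ is the direct sum of the alternating tensor products of the positive length parts of $B$ and $C$.
The K\"unneth formula therefore gives $H(B\sqcup C)=H(B)\sqcup H(C)$.
If $\PM(B)=1+b$ and $\PM(C)=1+c$, the alternating products sum to $(1+b)(1-cb)^{-1}(1+c)$.
Inverting, we get the classical formula (see~\cite{Lemaire} for one vertex)
\begin{equation}\label{eq:free}
\PM(B\sqcup C)^{-1}=\PM(B)^{-1}+\PM(C)^{-1}-1 .
\end{equation}
A free algebra on pairs of generators $g,\partial g$ has cohomology $\kk^V$.
So taking a free product with it does not change the cohomology.

\subsection{Magnitude homology}

\subsubsection{The bar complex}
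Let $G$ be a connected graph with vertex set $V$ and distance $d$.
The space $\MC_{k,\ell}(G)$ is spanned by the tuples $(x_0,\dots,x_k)$ with $x_{i-1}\neq x_i$ and $\sum_i d(x_{i-1},x_i)=\ell$.
The boundary is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if this preserves the length and is zero otherwise.
The homology is $\MH_{k,\ell}(G)$.
The graph is \emph{diagonal} if $\MH_{k,\ell}(G)=0$ for $k\neq\ell$.

Let $\Alg(G)$ be the graded algebra with basis $V\times V$, where $(a,c)$ has length $d(a,c)$.
We set $(a,b)(b,c)=(a,c)$ if $d(a,b)+d(b,c)=d(a,c)$, and all other products of basis elements are zero.
Then $\MC(G)$ is the normalized bar complex of $\Alg(G)$ relative to $\kk^V$, so that $\MH(G)=\Tor^{\Alg(G)}(\kk^V,\kk^V)$, as in~\cite{AI}.

\subsubsection{The dual complex}\label{bg:dual}
Up to an overall sign, the dual of $\MC(G)$ is the free dg-algebra $\Omega(G)$ over $V$ with one generator $[a,c]$ of degree $1$ and length $d(a,c)$ for each $a\neq c$, and with
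\[
\partial[a,c]=\sum_b\,[a,b][b,c].
\]
Here $b$ ranges over the interior vertices of geodesics from $a$ to $c$.
Its cohomology is Hepworth's magnitude cohomology ring~\cite{Hepworth}.
We write $\PM_G=\PM(\Omega(G))$, so that $P_G(s,q)$ is the sum of the entries of $\PM_G$.

Let $\ZM_G(q)$ be the matrix with entries $q^{d(a,c)}$.
Counting words with signs gives $\PM_G(-1,q)=\sum_k(1-\ZM_G(q))^k=\ZM_G(q)^{-1}$.
If $G$ is diagonal, then $\PM_G$ depends only on $sq$, and hence
\begin{equation}\label{eq:diagonal}
\PM_G^{-1}=\ZM_G(-sq).
\end{equation}

\mypart{The construction}

Our example is the union of two graphs.
The first is a split graph, and the second encodes an automaton.
We compute the contribution of the first in~\S\ref{sec:split} and that of the second in~\S\ref{sec:automaton}.
The way they combine is the subject of~\S\ref{sec:transfer}.

\subsection*{Conventions}
From now on we put $t=sq$.

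\section{The magnitude homology of split graphs}\label{sec:split}

\subsection*{Introduction}
A graph is \emph{split} if its vertex set is the disjoint union of an independent set $X$ and a clique $J$.
The goal of this section is:

\begin{mainprop}\label{prop:split}
Every connected split graph is diagonal.
\end{mainprop}

The proof uses the method of Koszul filtrations~\cite{CTV,HHR}.
The proposition may well be known, and we include the argument for completeness.
Throughout the section we fix a connected split graph, with vertex set $V=X\sqcup J$ and algebra $\Alg$.

\subsection{Geodesics}

\begin{lemm}\label{lem:geodesics}
\begin{enumerate}
\item[(1)] Every interior vertex of a geodesic belongs to $J$.
\item[(2)] If $a,b$ are adjacent and $d(a,z)=d(b,z)=n$, then $a$ and $b$ have a common neighbour $m$ with $d(m,z)=n-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The neighbours of a vertex of $X$ lie in $J$ and are pairwise adjacent, which gives (1).

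In (2) we have $n\geq1$.
If $n=1$, take $m=z$.
Let $n\geq2$.
One of $a,b$ lies in $J$, say $b$.
Let $m$ be the second vertex of a geodesic from $a$ to $z$.
Then $m\in J$ by (1), and $m\neq b$ because $d(m,z)=n-1$.
Hence $m$ is adjacent to $b$.
\end{proof}

\subsection{Linear resolutions}

For a vertex $x$ and a set $S$ of neighbours of $x$, we consider the right module
\[
M(x,S)=(x,x)\Alg\Big/\sum_{v\in S}(x,v)\Alg .
\]
It has as a basis the pairs $(x,z)$ such that $d(x,z)\neq d(v,z)+1$ for all $v\in S$.

\begin{lemm}\label{lem:colon}
Let $y\notin S$ be a neighbour of $x$.
There is a set $S'$ of neighbours of $y$ and an exact sequence
\[
0\to M(y,S')\to M(x,S)\to M(x,S\cup\{y\})\to0,
\]
in which the first map raises the length by one.
\end{lemm}

\begin{proof}
Left multiplication by $(x,y)$ is a map $\lambda:(y,y)\Alg\to M(x,S)$ with cokernel $M(x,S\cup\{y\})$.
It sends each $(y,z)$ to $(x,z)$ or to zero.
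So its kernel is spanned by basis elements, and it does not contain $(y,y)$.
Given $(y,z)$ in the kernel, it suffices to find a neighbour $m$ of $y$ with $d(m,z)=d(y,z)-1$ and $\lambda(y,m)=0$.
Indeed, we then have $(y,z)=(y,m)(m,z)$, and the kernel is generated in length one.

If $d(x,z)<d(y,z)$, take $m=x$.

If $d(x,z)=d(y,z)$, take the common neighbour $m$ of $x$ and $y$ given by Lemma~\ref{lem:geodesics}.
Since $d(x,m)=1$, we have $(x,y)(y,m)=0$.

If $d(x,z)=d(y,z)+1$, then $(x,z)$ vanishes in $M(x,S)$, so $d(v,z)=d(y,z)$ for some $v\in S$.
This distance is positive, since $v\neq y$.
Thus $v$ and $y$ are interior vertices of geodesics from $x$ to $z$.
They lie in $J$ and are adjacent.
Take their common neighbour $m$ given by Lemma~\ref{lem:geodesics}.
As $d(m,z)=d(x,z)-2$, we have $d(x,m)=2$.
Hence $(x,y)(y,m)=(x,v)(v,m)$, which vanishes in $M(x,S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
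We show that $\Tor_k^{\Alg}(M(x,S),\kk^V)$ is concentrated in length $k$, by induction on $k$ and then on $|S|$.
The module $M(x,\emptyset)$ is projective and generated in length zero.
The inductive step is the long exact sequence of Lemma~\ref{lem:colon}.
When $S$ consists of all neighbours of $x$, the module $M(x,S)$ is the simple module at $x$.
The sum of these simple modules is $\kk^V$.
\end{proof}

\section{Graphs with prescribed relations}\label{sec:transfer}

\subsection*{Introduction}
Let $X$ be a graph with at least two vertices.
Let $W\subset X\times X$ be a symmetric set of pairs at distance two.
We define $\Omega(X,W)$ to be the free dg-algebra with generators $A_{xy}$ of degree $1$ and length $1$ for the adjacent pairs $(x,y)$,
and generators $R_{xz}$ of degree $1$ and length $2$ for $(x,z)\in W$.
Its differential is
\[
\partial A=0,\qquad \partial R=A^2|_W .
\]
This is the part of the magnitude cochain algebra that we want to keep.

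Let $J$ be the set of two-element subsets $\{x,z\}$ of $X$ with $(x,z)\notin W$, and put $V=X\sqcup J$.
Let $G_0$ be the split graph on $V$ in which $J$ is a clique, $X$ is independent, and the neighbours in $X$ of $\{x,z\}\in J$ are $x$ and $z$.
Let $G=G(X,W)$ be the union of $G_0$ and the edges of $X$.
We prove:

\begin{mainthm}\label{thm:transfer}
The graph $G=G(X,W)$ has diameter at most two, and
\[
\PM_G^{-1}=\ZM_{G_0}(-t)+(1+t)\bigl(\PM(\Omega(X,W))^{-1}-1\bigr).
\]
\end{mainthm}

In~\S\ref{sub:forms} we compute the algebra of differential forms on $\Omega(X,W)$, which accounts for the factor $1+t$.
In~\S\ref{sub:model} we enlarge $\Omega(G)$, without changing its cohomology, so that it contains this algebra.
A filtration of the enlarged algebra then gives the theorem.

\subsection{Differential forms}\label{sub:forms}

Let $B$ be the free dg-algebra obtained from $\Omega=\Omega(X,W)$ by adding generators $A'_{xy}$ of degree $2$ and length $2$ for the adjacent pairs of $X$,
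and generators $R'_{xz}$ of degree $2$ and length $3$ for $(x,z)\in W$, with
\[
\partial A'=0,\qquad\partial R'=(AA'-A'A)|_W .
\]
The next lemma is the standard description of noncommutative differential forms~\cite{CQ}, applied to a free algebra.

\begin{lemm}\label{lem:forms}
We have $\PM(B)^{-1}-1=(1+t)(\PM(\Omega)^{-1}-1)$.
\end{lemm}

\begin{proof}
Let $\delta:\Omega\to B$ be the odd $\kk^V$-linear derivation with $\delta A=A'$ and $\delta R=R'$.
It raises degree and length by one.
As $\delta(A^2)=A'A-AA'$, we have $\partial\delta+\delta\partial=0$.
Let $\bar\Omega$ be the positive length part of $\Omega$, and consider
\[
\bigoplus_{n\geq0}\Omega\otimes\bar\Omega^{\otimes n}\to B,\qquad
a_0\otimes\dots\otimes a_n\mapsto a_0\,\delta a_1\cdots\delta a_n ,
\]
with tensor products over $\kk^V$.
This is a chain map once each factor $\bar\Omega$ is shifted by one in degree and length.

A basis element of the $n$th summand is a word of $\Omega$ with $n$ marked positions, namely the first letters of $a_1,\dots,a_n$.
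Its image is, up to sign, the word with primes at these positions, plus words in which some primes lie further to the right.
So the map is bijective.
The K\"unneth formula gives $\PM(B)=\PM(\Omega)\bigl(1-t(\PM(\Omega)-1)\bigr)^{-1}$.
The inverse of this matrix is $(1+t)\PM(\Omega)^{-1}-t$.
\end{proof}

\subsection{An enlarged model}\label{sub:model}

Let $D_i$ be the set of ordered pairs at distance $i$ in $G_0$.

\begin{obsv}\label{obs:distances}
The graph $G_0$ is connected, of diameter at most three, and $D_3=W$.
The edges of $X$ lie in $D_2$.
The graph $G$ has diameter at most two, and the common neighbours in $G$ of a pair of $W$ lie in $X$.
\end{obsv}

\begin{proof}
Every $x\in X$ has a neighbour in $J$.
Otherwise every other vertex of $X$ would be at distance exactly two from $x$, which is impossible.
So in $G_0$ a vertex of $X$ is within distance two of each vertex of $J$, and within distance three of each vertex of $X$.
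Two distinct vertices of $X$ have a common neighbour in $J$ exactly when they do not form a pair of $W$.
All the assertions follow.
\end{proof}

Accordingly, the generators of $\Omega(G_0)$ form three matrices $E,N,K$, supported on $D_1$, $D_2$ and $W$, with
\begin{equation}\label{eq:G0}
\partial E=0,\qquad\partial N=E^2|_{D_2},\qquad\partial K=(EN+NE)|_W .
\end{equation}

\begin{construction}
Let $\widetilde\Omega$ be the free algebra on the entries of $E,N,K$ and of $A,R,A',R'$.
Put $\Theta=E+A$, the matrix of all edges of $G$.
We keep the differential of $B$ on $A,R,A',R'$, and replace~\eqref{eq:G0} by
\[
\partial E=0,\qquad
\partial N=\Theta^2|_{D_2}-A',\qquad
\partial K=\bigl(\Theta(N+R)+(N+R)\Theta\bigr)\big|_W-R' .
\]
These formulas are homogeneous in degree and length.
\end{construction}

\begin{lemm}
We have $\partial^2=0$ in $\widetilde\Omega$.
\end{lemm}

\begin{proof}
Only $\partial^2K$ needs to be checked.
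By Observation~\ref{obs:distances}, we have $\partial R=\Theta^2|_W$.
Hence $\partial(N+R)=\Theta^2-U-A'$, where $U=\Theta^2|_{D_0\cup D_1}$.
The entries of $\Theta$ are odd cycles, and $\Theta$ commutes with $\Theta^2$.
Therefore
\[
\partial^2K=(\Theta U-U\Theta)|_W+(\Theta A'-A'\Theta)|_W-\partial R' .
\]
Let $(x,z)\in W$.
If $\Theta_{xb}U_{bz}\neq0$, then $b$ is a neighbour of $x$, and $b$ is either $z$ or a neighbour of $z$ in $J$.
Both are impossible.
So $(\Theta U)|_W=0$, and likewise $(U\Theta)|_W=0$.
Since $A'$ is supported on $X\times X$, the second term is $(AA'-A'A)|_W=\partial R'$.
\end{proof}

\begin{lemm}\label{lem:quasi}
We have $\PM(\widetilde\Omega)=\PM_G$.
\end{lemm}

\begin{proof}
The pairs at distance two in $G$ are the pairs of $W$ and the pairs of $D_2$ which are not edges of $X$.
The corresponding entry of $R$ or $N$ has as differential the entry of $\Theta^2$ at that pair.
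So these entries, together with those of $\Theta$, generate a copy of $\Omega(G)$.

The other generators are $N_e,A'_e$, for the oriented edges $e$ of $X$, and $K_w,R'_w$, for $w\in W$.
By the formulas for $\partial N$ and $\partial K$, we may use $\partial N_e$ in place of $A'_e$ and $\partial K_w$ in place of $R'_w$ as free generators.
So $\widetilde\Omega$ is the free product of $\Omega(G)$ with a free algebra on pairs $g,\partial g$.
The lemma follows from~\S\ref{bg:free}.
\end{proof}

\begin{lemm}\label{lem:collapse}
We have $\PM(\widetilde\Omega)=\PM(\Omega(G_0)\sqcup B)$.
\end{lemm}

\begin{proof}
Give the entries of $E,N,K$ the weights $1,2,3$, and give the generators of $B$ weight zero.
The differential does not increase the weight.
Its weight-preserving part is the differential of $B$ on $B$, and is~\eqref{eq:G0} on $E,N,K$.
So the weight filtration, which is finite in each length, has associated graded dg-algebra $\Omega(G_0)\sqcup B$.
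The first page of its spectral sequence is $H(\Omega(G_0))\sqcup H(B)$.

By Proposition~\ref{prop:split}, the algebra $H(\Omega(G_0))$ is concentrated where the degree equals the length.
It is therefore spanned by words in the entries of $E$.
Hence the first page is spanned by classes of products of entries of $E$ and cycles of $B$.
Such a product is homogeneous in weight and is a cycle of $\widetilde\Omega$.
So all further differentials vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Lemmas~\ref{lem:quasi} and~\ref{lem:collapse} and formula~\eqref{eq:free} give $\PM_G^{-1}=\PM_{G_0}^{-1}+\PM(B)^{-1}-1$.
The first term is $\ZM_{G_0}(-t)$ by Proposition~\ref{prop:split} and~\eqref{eq:diagonal}.
The rest is computed in Lemma~\ref{lem:forms}.
\end{proof}

\section{The encoding of an automaton}\label{sec:automaton}

\subsection*{Introduction}
Let $T$ be the permutation of $\FF_2^n$ defined by
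\[
T(c_1,\dots,c_n)=(c_1,\,c_1+c_2,\,\dots,\,c_{n-1}+c_n).
\]
Let $o_n$ be its number of orbits, with $o_0=1$, and put $\zeta(t)=\sum_{n\geq0}o_nt^{n+3}$.
In this section we prove:

\begin{mainthm}\label{thm:automaton}
There is a graph $X$ on $48$ vertices, with a symmetric set $W$ consisting of $128$ unordered pairs at distance two,
such that $\ZZ/4$ acts freely on the vertices of $X$, preserving the edges and $W$, and
\[
\PM(\Omega(X,W))^{-1}=\mathsf{M}(t)-(1+s^{-1})\bigl(\CM(t)+\CM(t)^{\top}\bigr).
\]
Here $\mathsf{M}$ is a matrix of polynomials.
The matrix $\CM$ is supported on $\mathbf{a}\times\mathbf{w}$ for two distinct orbits $\mathbf{a},\mathbf{w}$ of vertices.
Each row and each column of this block sums to $\zeta(t)$.
Both matrices are independent of $\kk$.
\end{mainthm}

\subsection{The quiver}

\begin{construction}
We first define a quiver $\Quiv_0$, with loops, on twelve vertices.
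Its \emph{left} vertices are a vertex $\alpha$ and the elements of two disjoint sets $Y_1=\FF_2^2$ and $Y_2=\FF_2$.
Its \emph{right} vertices are a vertex $\omega$ and the elements of two further copies $Z_1,Z_2$ of $\FF_2$.
Let $\pi_j:Y_1\sqcup Y_2\to Z_j$ be the $j$th coordinate on $Y_1$ and the identity on $Y_2$.
The arrows are:
\begin{enumerate}
\item[(1)] from $\alpha$ to the zero element of $Y_1$ and to that of $Y_2$;
\item[(2)] in $Y_1$, from $(c,b)$ to $(c',c+c')$, for all $b,c,c'\in\FF_2$;
\item[(3)] in each of $Y_2,Z_1,Z_2$, from every element to every element;
\item[(4)] the \emph{crossing} arrows $y\to\pi_j(y)$, for $y\in Y_1\sqcup Y_2$ and $j=1,2$;
\item[(5)] from every element of $Z_1\sqcup Z_2$ to $\omega$.
\end{enumerate}
The maps $\pi_j$ have a \emph{unique lifting property}: for $y\in Y_i$ and $z\in Z_j$, there is exactly one arrow $y\to y'$ in $Y_i$ with $\pi_j(y')=z$.
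\end{construction}

\begin{obsv}\label{obs:squares}
There are $32$ pairs (left vertex, right vertex) joined by a path of length two in $\Quiv_0$.
Each is joined by exactly two such paths:
\begin{enumerate}
\item[(1)] a pair $(y,z)\in Y_i\times Z_j$, through $\pi_j(y)$ and through the lift $y'$;
\item[(2)] a pair $(y,\omega)$ with $y\in Y_i$, through $\pi_1(y)$ and through $\pi_2(y)$;
\item[(3)] a pair $(\alpha,0)$ with $0\in Z_j$, through $0\in Y_1$ and through $0\in Y_2$.
\end{enumerate}
The three types contain $24$, $6$ and $2$ pairs.
\end{obsv}

\begin{construction}\label{con:cover}
Let $\Quiv$ be the quiver with vertices $(v,h)$, for $v\in\Quiv_0$ and $h\in\ZZ/4$,
and with an arrow $(v,h)\to(v',h+1)$ for each arrow $v\to v'$.
We call $h$ the \emph{level}.
A path of $\Quiv$ is a path of $\Quiv_0$ together with an initial level.
Let $X$ be the underlying undirected graph of $\Quiv$, which is simple.
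Let $W^+$ be the set of the $128$ pairs (left vertex, right vertex) joined by a directed path of length two.
Let $W$ consist of these pairs and their reversals.
We put $\mathbf{a}=\{\alpha\}\times\ZZ/4$ and $\mathbf{w}=\{\omega\}\times\ZZ/4$.

Let $(x,z)\in W^+$, with levels $h$ and $h+2$.
Then $x$ and $z$ are not adjacent in $X$.
A common neighbour $m$ of level $h+3$ would give a path $z\to m\to x$ from a right vertex to a left one, and no such path exists.
So the common neighbours of $x$ and $z$ are just the two midpoints of Observation~\ref{obs:squares}.
It follows that
\[
\Omega(X,W)=\Omega^+\sqcup\Omega^- ,
\]
where $\Omega^+$ is generated by the arrows of $\Quiv$ and the $R_{xz}$ with $(x,z)\in W^+$, and $\Omega^-$ by their reversals.
Reversing words identifies the two complexes up to signs, so $\PM(\Omega^-)=\PM(\Omega^+)^{\top}$.
\end{construction}

\subsection{The cycles}

A composable word of $\Omega^+$ passes from the left vertices to the right ones at most once.
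So it is either a path of $\Quiv$, with degree equal to its length,
or a word $pR_{xz}p'$, where $p$ and $p'$ are paths, with degree one less than its length.
The differential of $pR_{xz}p'$ is $\pm(\gamma+\gamma')$, where $\gamma,\gamma'$ are the two paths obtained by replacing $R_{xz}$ with a path of length two.

Let $\Gamma$ be the graph whose vertices are the paths of $\Quiv$, with an edge between $\gamma$ and $\gamma'$ for each word $pR_{xz}p'$.
Length and endpoints are constant on its components.

\begin{lemm}\label{lem:cycles}
Every component of $\Gamma$ is a path (possibly a single vertex) or a cycle of even length.
The cycles consist of the paths from $\mathbf{a}$ to $\mathbf{w}$.
For a given initial level and a given length $n+3$, there are $o_n$ cycles.
\end{lemm}

\begin{proof}
A path without a crossing arrow is isolated in $\Gamma$.
A path with a crossing arrow lies on one edge of $\Gamma$ for each subpath of length two containing that arrow.
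So its valence is at most two, and it is two exactly when the crossing arrow is neither first nor last.

The exchanges of type (1) in Observation~\ref{obs:squares} move the crossing arrow one step along the path.
If the path starts in some $Y_i$, they bring this arrow to the first position.
If it ends in some $Z_j$, they bring it to the last position.
In both cases the component is not a cycle.

We omit the levels.
The remaining paths have the form
\[
\alpha\to y_0\to\dots\to y_m\to z_m\to\dots\to z_n\to\omega,\qquad 0\leq m\leq n,
\]
with the $y$'s in some $Y_i$ and the $z$'s in some $Z_j$.
They all have valence two, so their components are cycles.
By unique lifting, such a path is determined by $i$, $j$, $m$ and a path $y_0\to\dots\to y_n$ in $Y_i$ with $y_0=0$,
where $z_r=\pi_j(y_r)$ for $r\geq m$.
Equivalently, it is determined by $i$, $j$, $m$ and the sequence $(\pi_j(y_1),\dots,\pi_j(y_n))\in\FF_2^n$, which is arbitrary.
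In these terms:
\begin{enumerate}
\item[(1)] an exchange of type (1) changes $m$ by one and nothing else;
\item[(2)] an exchange of type (2) occurs at $m=n$, changes $j$, and keeps the path $y_0\to\dots\to y_n$;
\item[(3)] an exchange of type (3) occurs at $m=0$, changes $i$, and keeps $j$ and the sequence.
\end{enumerate}
So a cycle consists of sweeps in which $m$ runs through its $n+1$ values, and $(i,j)$ takes in turn the values $(1,1),(1,2),(2,2),(2,1)$.
The sequence changes only on passing from $(1,1)$ to $(1,2)$.
There the first coordinates of a path in $Y_1$ are replaced by the second ones, that is, $c$ is replaced by $T(c)$.
Hence the cycles correspond to the orbits of $T$, and an orbit of size $r$ gives a cycle of length $4(n+1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automaton}]
Up to a sign for each edge, the differential of $\Omega^+$ sends an edge of $\Gamma$ to the sum of its endpoints.
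Over any field, this map is injective on a path and has a one-dimensional kernel on an even cycle.
Let $\CM(t)$ count the cycles of $\Gamma$ by endpoints and length.
By Lemma~\ref{lem:cycles}, it has the stated support and the stated row and column sums.
The cohomology in degree one less than the length contributes $s^{-1}\CM(t)$ to $\PM(\Omega^+)$.

Let $\mathsf{a}$ and $\mathsf{b}$ be the $0$--$1$ matrices of the arrows of $\Quiv$ and of $W^+$, and put $\mathsf{m}=1-t\,\mathsf{a}+t^2\,\mathsf{b}$.
The matrix $\mathsf{m}^{-1}$ counts the paths minus the words $pR_{xz}p'$.
So the cohomology in degree equal to the length contributes $\mathsf{m}^{-1}+\CM$, and
\[
\PM(\Omega^+)=\mathsf{m}^{-1}+(1+s^{-1})\,\CM .
\]
No arrow enters $\mathbf{a}$ and no arrow leaves $\mathbf{w}$.
Hence $\mathsf{m}\CM=\CM=\CM\mathsf{m}$ and $\CM^2=0$, which gives $\PM(\Omega^+)^{-1}=\mathsf{m}-(1+s^{-1})\CM$.
Construction~\ref{con:cover} and formula~\eqref{eq:free} now give the theorem, with $\mathsf{M}=\mathsf{m}+\mathsf{m}^{\top}-1$.
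\end{proof}

\subsection{The orbit series}

\begin{lemm}\label{lem:zeta}
Put $L(y)=\sum_{j\geq0}2^{-j}y^{2^j}$.
Then
\[
\zeta(t)=\frac{t^3}{1-2t}-\frac{t^4\,L(2t)}{2(1-t)(1-2t)} .
\]
The circle $|t|=1/2$ is a natural boundary for $\zeta$.
In particular, $\zeta$ is transcendental.
\end{lemm}

\begin{proof}
Identify $c\in\FF_2^n$ with $\sum_r c_r\tau^{r-1}\in\FF_2[\tau]/(\tau^n)$, so that $T$ is multiplication by $1+\tau$.
For $1\leq m\leq n$, there are $2^{m-1}$ elements of valuation $n-m$.
The orbit of each has as its size the order of $1+\tau$ modulo $\tau^m$.
Since $(1+\tau)^{2^j}=1+\tau^{2^j}$, this order is $2^{\lceil\log_2m\rceil}$.
Thus
\[
o_n=1+\sum_{m=1}^n2^{m-1}a_m,\qquad\text{where }a_m=2^{-\lceil\log_2m\rceil}.
\]
We have $a_1=1$.
For $m\geq2$, the difference $a_m-a_{m-1}$ is $-2^{-j-1}$ if $m=2^j+1$, and zero otherwise.
So $(1-y)\sum_m a_my^m=y-yL(y)/2$.
Putting $y=2t$, we obtain
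\[
(1-t)\sum_n o_nt^n=1+\frac{t-tL(2t)/2}{1-2t},
\]
which is equivalent to the stated formula.

Hadamard's gap theorem~\cite[Chapter~16]{Rudin} says that a series $\sum_j c_jy^{n_j}$ of radius of convergence one, with $n_{j+1}/n_j\geq\theta>1$,
has the unit circle as a natural boundary.
It applies to $L$.
\end{proof}

\mypart{The Poincar\'e series}

Let $(X,W)$ be as in Theorem~\ref{thm:automaton}, and let $G=G(X,W)$.
The clique $J$ has $\binom{48}{2}-128=1000$ vertices.
So $G$ has $1048$ vertices and diameter two.

Let $\Sigma$ be the $V\times V$ matrix with entries $1$ at $((\alpha,h),(\omega,h))$ and $((\omega,h),(\alpha,h))$, for $h\in\ZZ/4$, and zero elsewhere.
Let $\mathbf{1}$ be the column vector of ones.
We define a rational function
\[
F(t,y)=\mathbf{1}^{\top}\bigl(\ZM_G(-t)-y\Sigma\bigr)^{-1}\mathbf{1}\ \in\ \QQ(t,y).
\]
It is regular at $(0,0)$, and $\frac{\partial F}{\partial y}(0,0)=\mathbf{1}^{\top}\Sigma\mathbf{1}=8$.
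In particular, $F$ depends on $y$.

\begin{finalthm}\label{thm:formula}
Over every field,
\[
P_G(s,q)=F\bigl(sq,\ (1+sq)(1+s^{-1})\,\zeta(sq)\bigr).
\]
\end{finalthm}

\begin{proof}
Theorems~\ref{thm:transfer} and~\ref{thm:automaton} show that
\[
\PM_G^{-1}+(1+t)(1+s^{-1})(\CM+\CM^{\top})
\]
is a matrix of polynomials in $t$ alone.
At $s=-1$ it equals $\ZM_G(q)$, by~\S\ref{bg:dual}.
So it is $\ZM_G(-t)$.

The group $\ZZ/4$ acts on $G$ by automorphisms.
The matrices $\ZM_G$, $\CM+\CM^{\top}$ and $\Sigma$ preserve the space of invariant column vectors, which contains $\mathbf{1}$.
On this space $\CM+\CM^{\top}$ acts as $\zeta(t)\Sigma$, because of its row and column sums.
The formula for $P_G=\mathbf{1}^{\top}\PM_G\mathbf{1}$ follows.
\end{proof}

As the dimensions do not depend on the field, the integral magnitude homology of $G$ is torsion-free.
The factor $1+s^{-1}$ explains why $\zeta$ does not appear in the magnitude.

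Recall that a power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients.
This holds exactly when its coefficients satisfy a non-trivial linear recurrence with polynomial coefficients.

\begin{finalthm}\label{thm:transcendence}
The series $P_G(s,q)$ is transcendental over $\QQ(s,q)$.
The three series
\[
\sum_\ell\dim\MH_{\ell,\ell}(G)\,t^\ell,\qquad P_G(1,t),\qquad P_G(t,1)
\]
are transcendental over $\QQ(t)$, and none of them is D-finite.
\end{finalthm}

\begin{proof}
The last two series are well defined, because $\MH_{k,\ell}(G)$ vanishes unless $k\leq\ell\leq2k$.
The first is obtained by writing $P_G$ in the variables $t$ and $s^{-1}$ and setting $s^{-1}=0$.
By Theorem~\ref{thm:formula}, each of the three has the form
\[
f(t)=F\bigl(t,\rho(t)\zeta(t)\bigr),\qquad\text{with }\rho=1+t,\quad 2(1+t),\quad (1+t)^2/t
\]
respectively.
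Write $F=F_1/F_2$ with polynomials $F_1,F_2$ such that $F_2(0,0)\neq0$.
Then $\rho\zeta$ is a root of
\begin{equation}\label{eq:root}
F_1(t,y)-f(t)F_2(t,y),
\end{equation}
and this polynomial in $y$ is non-zero because $F$ depends on $y$.
So $\zeta$ is algebraic over $\QQ(t,f)$, and $f$ is transcendental by Lemma~\ref{lem:zeta}.

In the same way, if $P_G$ were algebraic over $\QQ(s,q)=\QQ(s,t)$, then $\zeta(t)$ would be algebraic over $\QQ(s,t)$.
As $\zeta$ does not involve $s$, it would be algebraic over $\QQ(t)$, which it is not.

Finally, $f$ is meromorphic on the disc $|t|<1/2$.
Suppose that $f$ is D-finite.
Then it continues holomorphically to a neighbourhood of any point of the circle $|t|=1/2$ at which its differential equation is non-singular.
On a small disc about such a point, \eqref{eq:root} is a non-zero polynomial in $y$ with holomorphic coefficients.
Its roots are locally holomorphic outside a discrete subset of that disc.
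So $\rho\zeta$ continues across some point of the circle, contrary to Lemma~\ref{lem:zeta}.
\end{proof}

\end{document}
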